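\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Supp}{Supp}
\numberwithin{equation}{section}

\title{A short proof of the disc criterion for rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q15; 32U35}
\keywords{Disc functionals, rational curves, K\"ahler manifolds}

\begin{document}

\begin{abstract}
Li, Sun, Wang and Zhou showed that if a certain disc functional is unbounded at a point of a compact K\"ahler manifold, then the point lies on a rational curve satisfying the optimal degree bound. We give a short proof, built on one inequality for circular means. It uses neither $W^{1,p}$ regularity nor the compactness theorem for stable curves.
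\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the analytic construction of rational curves on compact K\"ahler manifolds due to Li, Sun, Wang and Zhou \cite{LSWZ}. On a projective $n$-fold, rational curves come from Mori's bend-and-break \cite{Mor79}, which passes through positive characteristic. In this way Miyaoka and Mori \cite{MM86} found a rational curve of bounded degree through each point of a $K_X$-negative curve. Jovinelly, Lehmann and Riedl \cite{JLR} lowered the constant in that bound from $2n$ to $n+1$.

K\"ahler manifolds call for other methods. Siu and Yau \cite{SY80} used energy-minimizing spheres, and Ou \cite{Ou} used foliations to extend the uniruledness theorem of \cite{BDPP13}. Du, Guo and Xie \cite{DGX} obtained rational curves on Fano manifolds from area-decreasing deformations of holomorphic discs. OpenAI \cite{OAI} applied the second variation at an extremal disc to Kobayashi's ampleness conjecture. The criterion of \cite{LSWZ} also works with discs, but assumes neither positive curvature nor hyperbolicity.

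\subsection{The disc criterion and reduction of the weighted area}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$, with Ricci form $\theta$. To a holomorphic map $f:\D\to X$ and a smooth closed real $(1,1)$-form $\rho$ we attach
\[
 A(f):=\int_\D f^*\omega,\qquad
 W(f):=\int_\D(1-|z|^2)f^*\omega,\qquad
 Q_\rho(f):=\frac1{2\pi}\int_\D\log\frac1{|z|}\,f^*\rho .
\]
Let $\mathcal A(X,x)$ denote the set of maps to $X$ which are holomorphic near $\overline\D$ and send $0$ to $x$. We fix $x\in X$ and $\delta>0$, and write
\[
 \sigma:=\theta-\delta\omega,\qquad L:=\frac{2\pi(n+1)}\delta,\qquad
 s_0:=\max_X|\tr_\omega\sigma| .
\]

\begin{theorem}[{\cite[Theorem~1.1]{LSWZ}}]\label{thm:main}
Suppose that $Q_\sigma-cW$ is unbounded above on $\mathcal A(X,x)$ for some $c>0$. Then $x$ lies on a rational curve $R\subset X$ with
\[
 [\omega]\cdot R\le\frac{2\pi(n+1)}\delta .
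\]
\end{theorem}

We deduce this from an unconditional statement about a single disc.

\begin{proposition}\label{prop:reduction}
Put $C_0:=L+s_0/(2\delta)$. For every $c>0$ and every $g\in\mathcal A(X,x)$ there is $f\in\mathcal A(X,x)$ with
\[
 W(f)\le L+\frac{C_0}c,\qquad Q_\sigma(f)\ge Q_\sigma(g)-cW(g)-1 .
\]
\end{proposition}

\subsection{Compact K\"ahler pairs}

The results of \cite{LSWZ} on pairs use Theorem~\ref{thm:main} only through its statement. For completeness we include their deduction of the K\"ahler Miyaoka--Mori theorem. A compact K\"ahler pair $(Z,B)$ consists of a normal compact K\"ahler space $Z$ and an effective $\mathbb R$-divisor $B$ such that $K_Z+B$ is $\mathbb R$-Cartier.

\begin{corollary}[{\cite[Theorem~1.5]{LSWZ}}]\label{cor:MM}
Let $(Z,B)$ be a compact K\"ahler pair of dimension $n$, and let $Y\not\subset Z_{\rm sing}\cup\Supp B$ be an irreducible subvariety of dimension $d\ge1$. Given nef classes $\alpha,\omega_1,\dots,\omega_{d-1}$ on $Z$, write $L_Y(\eta):=\int_Y\eta\wedge\omega_1\wedge\dots\wedge\omega_{d-1}$. If $k:=-L_Y(K_Z+B)>0$, then each point of $Y$ lies on a rational curve $R$ with $\alpha\cdot R\le(n+1)L_Y(\alpha)/k$.
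\end{corollary}

\subsection{Strategy of the proof and relation to earlier work}

The only earlier proof of Theorem~\ref{thm:main} that we know occupies Sections~2--6 and Appendix~A of \cite{LSWZ}. We keep its plan of minimizing a penalized functional and taking a second variation. We also take from it the Green energy that prevents bubbling, the Levi form estimate for this energy, the comparison with dilated discs, and the Blaschke factor that cancels a first variation. Summing second variations over a boundary-unitary frame, which produces the Ricci form and the constant $n+1$, goes back to \cite{DGX}. The simplifications are the following.

\medskip
\noindent\textbf{Step 1. A rational curve through the given point.}
If $Q_\omega(f_j)\to\infty$ while $W(f_j)$ stays bounded, then bubbles form at the origin, and one must find a bubble passing through $x$. Both \cite{DGX} and \cite{LSWZ} use stable curves to locate it. Lemma~\ref{lem:bubble} needs only rescaling and the fact that a holomorphic function on an annulus has constant circular mean.

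\smallskip
\noindent\textbf{Step 2. A penalty of bounded slope.}
We replace the exponential penalty of \cite{LSWZ} by a function of $Q_\sigma$ with slope in $(-1,0)$. Its contribution to the second variation is then at most $s_0$, and Proposition~\ref{prop:reduction} follows. Applying the proposition twice gives the sharp constant, so we need no asymptotic study of the minimizers as the parameters vary.

\smallskip
\noindent\textbf{Step 3. One inequality in place of boundary regularity.}
This is the main saving. To vary the area, \cite{LSWZ} proves $W^{1,p}$ regularity of the minimizer, a $W^{1,p}$ factorization theorem, and $W^{2,p/2}$ regularity of Gram matrices. We use a continuous disc and a bounded frame. Zhang \cite{Zhang} observed that these suffice to vary $Q_\omega$, whose weight vanishes on the boundary. For the area there is an obstacle, because a bounded variation can make it infinite. Inequality \eqref{eq:key} shows at once that the area stays finite and that the second variations of both $A$ and $W$ obey the required bounds. (Circular means are also used to determine the sign of a boundary flux in \cite[Section~2.2]{QT}.) Treating the Green energy as a squared Hilbert norm then reduces its variation to a few lines.

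\medskip
\noindent\textbf{Conventions and organization.}
Let $D_r(p)\subset\C$ be the disc of radius $r$ about $p$, let $D_r=D_r(0)$ and $S^1=\partial\D$, and let $d\lambda$ be Lebesgue measure. Our normalizations are
\[
 \omega=\tfrac i2\textstyle\sum h_{j\bar k}\,dz^j\wedge d\bar z^k,\qquad
 \theta=-i\partial\bar\partial\log\det(h_{j\bar k}),\qquad
 dd^c=2i\partial\bar\partial .
\]
Thus $f^*\omega=|f'|^2d\lambda$ and $dd^cu=\Delta u\,d\lambda$ on $\D$. We put $f_r(z):=f(rz)$, and $M_r(u)$ is the mean of $u$ over $|z|=r$. For $u$ smooth on $\D$, Jensen's formula and Fubini's theorem give
\begin{equation}\label{eq:jensen}
 M_r(u)-u(0)=\frac1{2\pi}\int_0^r\Bigl(\int_{D_t}dd^cu\Bigr)\frac{dt}t,\qquad
 Q_\rho(f_r)=\frac1{2\pi}\int_0^r\Bigl(\int_{D_t}f^*\rho\Bigr)\frac{dt}t .
\end{equation}
Since $X$ is compact, there is a constant $C_\rho$ such that all discs of finite area satisfy
\begin{equation}\label{eq:tail}
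 |Q_\rho(f)|\le C_\rho Q_\omega(f),\qquad
 |Q_\rho(f)-Q_\rho(f_r)|\le C_\rho A(f)\log(1/r).
\end{equation}
Sections~\ref{sec:bubble}--\ref{sec:variation} carry out the three steps, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:MM} is derived in Section~\ref{sec:pairs}.

\section{Rational curves from discs of bounded weighted area}\label{sec:bubble}

We use two standard facts; see \cite{SU81} and \cite[Theorem~4.1.2 and Lemma~4.3.1]{MS}. First, a holomorphic map of finite area from a punctured disc to $X$ extends over the puncture. Second, there are $\hbar,C_1>0$ such that every holomorphic $v:D_r(p)\to X$ satisfies
\begin{equation}\label{eq:eps}
 \int_{D_r(p)}v^*\omega<\hbar\quad\Longrightarrow\quad
 |v'(p)|^2\le\frac{C_1}{r^2}\int_{D_r(p)}v^*\omega .
\end{equation}

These have the following consequence. Let $v_j:D_{R_j}\to X$ be holomorphic, with $R_j\to\infty$ and area at most $m+o(1)$. Pass to a subsequence along which the measures $v_j^*\omega$ converge weakly, and let $\Sigma\subset\C$ be the finite set of points where the limit has mass at least $\hbar$. By \eqref{eq:eps}, a further subsequence converges locally uniformly on $\C\setminus\Sigma$. The limit extends to a holomorphic map $\PP^1\to X$ of area at most $m$, which we call a \emph{limit sphere}.

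\begin{lemma}\label{lem:bubble}
Let $f_j\in\mathcal A(X,x)$ satisfy $\limsup W(f_j)\le L$ and $Q_\omega(f_j)\to\infty$. Then $x$ lies on a rational curve $R$ with $[\omega]\cdot R\le L$.
\end{lemma}

\begin{proof}
Suppose not. Then every holomorphic sphere of area at most $L$ which takes the value $x$ is constant. Fix a closed coordinate ball $V$ centered at $x$. Call a real number $m$ \emph{admissible} if there are holomorphic maps $v_j:\D\to X$ and points $z_j\to0$ with
\[
 \limsup A(v_j)\le m,\qquad v_j(z_j)\notin V,\qquad
 v_j\to x\ \text{ locally uniformly on }\D\setminus\{0\}.
\]
We show that $L$ is admissible, and that $m-\hbar$ is admissible whenever $m\le L$ is. This is absurd, since admissible numbers are nonnegative.

Let $r_j\le1$ be the largest radius with $f_j(D_{r_j})\subset V$. If $r_j\ge r>0$ along a subsequence, then Cauchy's estimate bounds $|f_j'|$ on $D_{r/2}$, and so $Q_\omega(f_j)\le C(1+W(f_j))$ along it. Hence $r_j\to0$. The maps $z\mapsto f_j(r_jz)$ on $|z|<r_j^{-1/2}$ have area at most $W(f_j)/(1-r_j)$. They send $\D$ into $V$, so $\Sigma\cap\D=\emptyset$. Their limit sphere therefore sends $0$ to $x$, and is constant. By the choice of $r_j$, each of these maps sends some point of $D_2$ outside $V$. Restricting them to a small disc about a limit of such points, we see that $L$ is admissible.

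Now let $m\le L$ be admissible. The nonempty open sets $K_j:=D_{3/4}\setminus v_j^{-1}(V)$ shrink to $0$. Choose two points $p_j$ and $p_j+d_j$ of $K_j$ with $|d_j|\ge\frac12\operatorname{diam}K_j$, and put
\[
 u_j(z):=v_j(p_j+d_jz),\qquad |z|\le R_j:=\frac1{2|d_j|}.
\]
For large $j$, the map $u_j$ sends the annulus $2<|z|\le R_j$ into $V$. In the coordinates of $V$, its mean over $|z|=3$ thus equals its mean over $|z|=R_j$, which tends to $x$. The set $\Sigma$ of this sequence lies in $\overline{D_2}$, and the limit sphere $u$ maps $\{|z|>2\}$ into $V$. Hence $u(\infty)=M_3(u)=x$, and $u$ is constant. But $u_j(0)$ and $u_j(1)$ lie outside $V$, so both $0$ and $1$ belong to $\Sigma$. As area at least $\hbar$ concentrates at $1$, the restrictions of the $u_j$ to a small disc about $0$ show that $m-\hbar$ is admissible.
\end{proof}

\section{The penalized functional and its minimizers}\label{sec:min}

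Let $H^{-1}$ be the Hilbert space dual to $H^1_0(\D)$, the latter carrying the norm $\|\nabla v\|_{L^2}$. We define the \emph{energy} of a holomorphic disc by
\[
 E(f):=\bigl\||f'|^2\bigr\|_{H^{-1}}^2
 =\sup\Bigl\{\Bigl|\int_\D v\,f^*\omega\Bigr|^2:\ v\in C_c^\infty(\D),\ \|\nabla v\|_{L^2}\le1\Bigr\}.
\]
Up to a constant factor this is the Green energy used in \cite{LSWZ}. Let $\mathcal B_x\supset\mathcal A(X,x)$ consist of the holomorphic maps $f:\D\to X$ with $f(0)=x$ whose area and energy are finite.

The function $\chi(s):=\log(1+e^{-s})$ satisfies
\[
 \chi(s)>\max\{0,-s\},\qquad -1<\chi'<0,\qquad \chi(0)<1 .
\]
Given $c,\beta>0$ and $T\in\mathbb R$, we consider on $\mathcal B_x$ the functional
\begin{equation}\label{eq:J}
 J(f):=cW(f)+\beta\Bigl(A(f)+\frac\delta nE(f)\Bigr)+\chi\bigl(Q_\sigma(f)-T\bigr).
\end{equation}

\begin{proposition}\label{prop:min}
The functional $J$ has a minimizer $f\in\mathcal B_x$. It extends continuously to $\overline\D$ and satisfies
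\begin{equation}\label{eq:radial}
 Q_\sigma(f_r)\le Q_\sigma(f)\qquad(0<r<1).
\end{equation}
\end{proposition}

\begin{proof}
All terms of $J$ are nonnegative, so $A$ and $E$ are bounded along a minimizing sequence $f_j$. For each $p\in\D$, logarithmic cut-offs give test functions $v\ge0$ which equal $1$ near $p$ and have arbitrarily small $\|\nabla v\|_{L^2}$. The bound on $E$ thus provides a neighborhood of $p$ on which every $f_j$ has area less than $\hbar$. By \eqref{eq:eps}, a subsequence converges locally uniformly, with derivatives, to a holomorphic disc $f$ with $f(0)=x$. Under this convergence $A$ and $W$ are lower semicontinuous by Fatou's lemma, and so is $E$, being a supremum of continuous functionals. Moreover $Q_\sigma(f_j)\to Q_\sigma(f)$ by \eqref{eq:tail}. Hence $f$ belongs to $\mathcal B_x$ and minimizes $J$.

We have $W(f_r)\le W(f)$. Also $E(f_r)\le E(f)$, because dilating a test function preserves $\|\nabla v\|_{L^2}$. So $J(f)\le J(f_r)$ yields
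\[
 0\le\beta\bigl(A(f)-A(f_r)\bigr)\le\chi\bigl(Q_\sigma(f_r)-T\bigr)-\chi\bigl(Q_\sigma(f)-T\bigr).
\]
Since $\chi$ is strictly decreasing, \eqref{eq:radial} follows. Since $|\chi'|<1$, \eqref{eq:tail} gives $A(f)-A(f_r)=O(1-r)$ as $r\to1$. The area of $f$ on $D_{1-|z|}(z)$ is therefore $O(1-|z|)$, and \eqref{eq:eps} gives $|f'(z)|=O((1-|z|)^{-1/2})$. This is integrable along radii, so $f(r\zeta)$ converges uniformly in $\zeta\in S^1$ as $r\to1$.
\end{proof}

\section{Variations along a bounded boundary-unitary frame}\label{sec:variation}

\begin{proposition}\label{prop:var}
Let $f\in\mathcal B_x$ be continuous on $\overline\D$ and satisfy \eqref{eq:radial}. Then there are families $f^1_\tau,\dots,f^n_\tau\in\mathcal B_x$, $\tau\in D_\varepsilon$, with $f^j_0=f$, along which $A$, $W$, $E$ and $Q_\sigma$ are smooth in $\tau$. At $\tau=0$ they satisfy
\begin{gather}
 \sum_j\Delta_\tau A(f^j_\tau)\le2\delta\bigl(L-A(f)\bigr),\qquad
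 \sum_j\Delta_\tau W(f^j_\tau)\le2\delta\bigl(L-W(f)\bigr),\label{eq:varAW}\\
 \sum_j\Delta_\tau E(f^j_\tau)\le2nA(f),\label{eq:varE}\\
 \partial_\tau Q_\sigma(f^j_\tau)=0\quad(1\le j\le n),\qquad
 \Bigl|\sum_j\Delta_\tau Q_\sigma(f^j_\tau)\Bigr|\le s_0 .\label{eq:varQ}
\end{gather}
\end{proposition}

\subsection{Coordinates, potentials and frame}

We quote two general theorems. The first is Forstneri\v c's theorem for the projection $\C\times X\to\C$, combined with the triviality of holomorphic vector bundles over a disc.

\begin{theorem}[{\cite[Theorem~1.2]{For07}}]\label{thm:graph}
Let $f:\overline\D\to X$ be continuous, and holomorphic in $\D$. There are $R>1$, a Stein open set $\Omega\subset D_R\times\C^n$ with nonempty convex fibers over $D_R$, and a holomorphic map $\Phi:\Omega\to X$ which is an open embedding on each fiber, such that $f(z)=\Phi(z,a(z))$ for some continuous $a:\overline\D\to\C^n$ which is holomorphic in $\D$ and has its graph in $\Omega$.
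\end{theorem}

\begin{theorem}[{Wiener--Masani \cite[Theorem~7.13]{WM57}}]\label{thm:WM}
Let $G$ be an integrable function on $S^1$ with values in the positive definite Hermitian matrices, such that $\log\det G$ is integrable. Then $G=P^*P$ almost everywhere, where $P$ is a holomorphic matrix function of Hardy class $H^2$ and $\det P$ is outer.
\end{theorem}

Apply Theorem~\ref{thm:graph} to the disc of Proposition~\ref{prop:var}, and let $(z,v)$ be the coordinates on $\Omega$. The chain rule gives $|a'|\le C(1+|f'|)$, so $a'\in L^2(\D)$. Having convex fibers, $\Omega$ admits a continuous section over $D_R$ and deformation retracts onto it. Thus $\Omega$ is Stein and contractible, and there are smooth real functions $\varphi,\psi$ on $\Omega$ with
\[
 dd^c\varphi=\Phi^*\omega,\qquad dd^c\psi=\Phi^*\sigma .
\]

For $z\in\overline\D$ define the Hermitian matrix $G(z)$ by $u^*G(z)u=|d_v\Phi(z,a(z))u|^2$ for $u\in\C^n$. It is continuous and positive definite. Apply Theorem~\ref{thm:WM} to $G|_{S^1}$. The factor $P$ is bounded because its boundary values are, and $|\det P|$ is bounded below because $\det P$ is outer. So $e=(e_1,\dots,e_n):=P^{-1}$ is a bounded holomorphic matrix with bounded inverse, and $e^*Ge=I_n$ almost everywhere on $S^1$. Boundary values are always understood as radial limits.

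The function $\log\det(e^*Ge)$ is bounded and has boundary values $0$. It also satisfies $dd^c\log\det(e^*Ge)=-2f^*\theta$, since $e^*Ge$ is the Gram matrix of a holomorphic frame of $f^*T_X$. By \eqref{eq:jensen} and \eqref{eq:radial},
\begin{equation}\label{eq:det}
 M_r\bigl(\log\det(e^*Ge)\bigr)=2\bigl(Q_\theta(f)-Q_\theta(f_r)\bigr)
 \ge2\delta\bigl(Q_\omega(f)-Q_\omega(f_r)\bigr)
 =\frac\delta\pi\int_r^1A(f_t)\frac{dt}t .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:var}}\leavevmode

\smallskip
\noindent\textbf{Step 1. Choice of the families.}
For a bounded holomorphic map $u:\D\to\C^n$ put
\[
 \ell(u):=M_1\Bigl(\sum_k\frac{\partial\psi}{\partial v_k}(z,a(z))\,u_k(z)\Bigr).
\]
This is linear in $u$. After multiplying $e$ on the right by a constant unitary matrix, we may assume that $\ell(ze_j)=0$ for $j\ge2$. For $w\in\overline\D$ let $B_w(z):=(z-w)/(1-\bar wz)$, which is the constant $-w$ when $|w|=1$. By dominated convergence, $w\mapsto\ell(zB_we_1)$ is continuous on $\overline\D$. On $S^1$ it equals $-w\,\ell(ze_1)$, so it either vanishes there or has winding number one. In both cases it has a zero $w\in\overline\D$. We set
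\[
 b_1:=zB_we_1,\qquad b_j:=ze_j\quad(j\ge2),\qquad
 f^j_\tau(z):=\Phi\bigl(z,a(z)+\tau b_j(z)\bigr).
\]
For small $\tau$ the arguments of $\Phi$ stay in a compact subset of $\Omega$. We have $f^j_\tau(0)=x$ and $\ell(b_j)=0$. The fields $\xi_j:=\partial_\tau f^j_\tau|_{\tau=0}$ have the bounded Gram matrix $H:=b^*Gb$, where $b=(b_1,\dots,b_n)$, and $H=I_n$ almost everywhere on $S^1$.

\smallskip
\noindent\textbf{Step 2. The inequality for circular means.}
Let $S:=\tr H=\sum_j|\xi_j|^2$. Applying $s\ge1+\log s$ to the eigenvalues of $H$ gives $S\ge n+\log\det H$. We have $\det H=|z|^{2n}|B_w|^2\det(e^*Ge)$ and $M_r(\log|B_w|)=\log\max\{r,|w|\}\ge\log r$. Hence, by \eqref{eq:det},
\[
 M_r(S)-n\ge2(n+1)\log r+\frac\delta\pi\int_r^1A(f_t)\frac{dt}t
 =\frac\delta\pi\int_r^1\bigl(A(f_t)-L\bigr)\frac{dt}t .
\]
On the other hand $M_r(S)\to n$ as $r\to1$, so by \eqref{eq:jensen} the left side equals $-\frac1{2\pi}\int_r^1\bigl(\int_{D_t}\Delta S\,d\lambda\bigr)\frac{dt}t$. We conclude that
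\begin{equation}\label{eq:key}
 \int_r^1\gamma(t)\frac{dt}t\le0\quad(0<r<1),\qquad\text{where}\quad
 \gamma(t):=\int_{D_t}\Delta S\,d\lambda-2\delta\bigl(L-A(f_t)\bigr).
\end{equation}

We draw three consequences. The matrix $G$ is the composition of a smooth function on $\Omega$ with the holomorphic map $(z,a(z))$, and $b$ is bounded and holomorphic. Therefore
\[
 \Delta S=4\tr\bigl((b')^*Gb'\bigr)+O\bigl((1+|a'|)(1+|a'|+|b'|)\bigr)
 \ge C^{-1}|b'|^2-C(1+|a'|^2).
\]
By \eqref{eq:key}, $\int_{D_t}\Delta S\,d\lambda\le2\delta L$ for a sequence $t\to1$. As $a'\in L^2$, we obtain first that
\begin{equation}\label{eq:dirichlet}
 b'\in L^2(\D).
\end{equation}
It follows that $\Delta S\in L^1(\D)$, so $\gamma$ is continuous on $[0,1]$. Now \eqref{eq:key} gives $\gamma(1)\le0$ and
\[
 \int_0^12t\,\gamma(t)\,dt=\int_0^14r\Bigl(\int_r^1\gamma(t)\frac{dt}t\Bigr)dr\le0 .
\]
Since $\int_{|z|}^12t\,dt=1-|z|^2$, these two inequalities read
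\begin{equation}\label{eq:two}
 \int_\D\Delta S\,d\lambda\le2\delta\bigl(L-A(f)\bigr),\qquad
 \int_\D(1-|z|^2)\Delta S\,d\lambda\le2\delta\bigl(L-W(f)\bigr).
\end{equation}

\smallskip
\noindent\textbf{Step 3. Variations of $A$, $W$ and $E$.}
Fix $j$, and put
\[
 \varphi_\tau(z):=\varphi\bigl(z,a(z)+\tau b_j(z)\bigr),\qquad
 \mu_\tau:=|(f^j_\tau)'|^2=\Delta_z\varphi_\tau .
\]
By \eqref{eq:dirichlet}, $N:=1+|a'|+|b'|$ lies in $L^2(\D)$. Uniformly for small $\tau$, each derivative in $\tau,\bar\tau$ of $\varphi_\tau$, $\nabla_z\varphi_\tau$ and $\mu_\tau$ is respectively $O(1)$, $O(N)$ and $O(N^2)$. So $\tau\mapsto\varphi_\tau$ is smooth into the Sobolev space $H^1(\D)$, and $\tau\mapsto\mu_\tau$ is smooth into both $L^1(\D)$ and $H^{-1}$. In particular $f^j_\tau\in\mathcal B_x$, and $A$, $W$, $E$ are smooth along the family.

As a function of $(\tau,z)$, $\varphi_\tau(z)$ is a potential for the pull-back of $\omega$. At $\tau=0$ this gives $\Delta_\tau\varphi_\tau=|\xi_j|^2$ and $4\partial_\tau\partial_{\bar z}\varphi_\tau=\langle\xi_j,f'\rangle$, whence
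\begin{equation}\label{eq:commute}
 \Delta_\tau\mu_\tau=\Delta_z|\xi_j|^2,\qquad
 \partial_\tau\mu_\tau=\partial_z\langle\xi_j,f'\rangle .
\end{equation}
Summing the first identity over $j$ turns \eqref{eq:two} into \eqref{eq:varAW}.

For the energy we have, at $\tau=0$,
\[
 \Delta_\tau E(f^j_\tau)=2\langle\Delta_\tau\mu_\tau,\mu_0\rangle_{H^{-1}}+8\|\partial_\tau\mu_\tau\|_{H^{-1}}^2 .
\]
The function $1-|\xi_j|^2$ lies in $H^1(\D)$ and has boundary values $0$, so it lies in $H^1_0(\D)$. By \eqref{eq:commute}, the Riesz isometry $-\Delta_z:H^1_0\to H^{-1}$ sends it to $\Delta_\tau\mu_\tau$. Being bounded, it is a limit in $H^1_0$ and almost everywhere of uniformly bounded test functions. The first term thus equals $2\int_\D(1-|\xi_j|^2)|f'|^2d\lambda$. Next, $\|\partial_zv\|_{L^2}=\frac12\|\nabla v\|_{L^2}$ for complex test functions $v$, so $\partial_z:L^2\to H^{-1}$ has norm at most $\frac12$. By \eqref{eq:commute}, the second term is at most $2\int_\D|\xi_j|^2|f'|^2d\lambda$. Adding the two gives $\Delta_\tau E(f^j_\tau)\le2A(f)$, and \eqref{eq:varE} follows.

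\smallskip
\noindent\textbf{Step 4. Variations of $Q_\sigma$.}
Letting $r\to1$ in \eqref{eq:jensen}, we get
\[
 Q_\sigma(f^j_\tau)=M_1\bigl(\psi(z,a+\tau b_j)\bigr)-\psi(0,a(0)).
\]
This is smooth in $\tau$, and its $\partial_\tau$-derivative at $0$ is $\ell(b_j)=0$. Its Laplacian at $0$ is the mean over $S^1$ of the Hermitian form of $\sigma$ evaluated on $\xi_j$. The $\xi_j$ are orthonormal almost everywhere on $S^1$, so the sum over $j$ is $M_1((\tr_\omega\sigma)\circ f)$. This proves \eqref{eq:varQ}. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
In \eqref{eq:J} take $T=Q_\sigma(g)$, and take $\beta\in(0,1]$ so small that $J(g)<cW(g)+1$. Let $f$ be the minimizer given by Proposition~\ref{prop:min}. Then
\[
 Q_\sigma(g)-Q_\sigma(f)<\chi\bigl(Q_\sigma(f)-T\bigr)\le J(f)<cW(g)+1 .
\]
Along each family of Proposition~\ref{prop:var}, $J$ has a minimum at $\tau=0$. No term in $\chi''$ appears in its Laplacian there, because $\partial_\tau Q_\sigma(f^j_\tau)=0$. From \eqref{eq:varAW}--\eqref{eq:varQ} and $|\chi'|<1$ we obtain
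\[
 0\le\sum_j\Delta_\tau J(f^j_\tau)\Big|_{\tau=0}
 \le2\delta c\bigl(L-W(f)\bigr)+2\delta\beta L+s_0 .
\]
Hence $W(f)\le L+C_0/c$. By \eqref{eq:tail}, the disc $f_r\in\mathcal A(X,x)$ has both required properties when $r$ is close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the hypothesis and Proposition~\ref{prop:reduction}, there are $g_j\in\mathcal A(X,x)$ with $W(g_j)$ bounded and $0<Q_\sigma(g_j)\to\infty$. Apply the proposition again to $g_j$, this time with the constant $c_j:=Q_\sigma(g_j)^{1/2}$. We get $f_j\in\mathcal A(X,x)$ with
\[
 W(f_j)\le L+C_0/c_j\longrightarrow L,\qquad
 Q_\sigma(f_j)\ge c_j^2-c_jW(g_j)-1\longrightarrow\infty .
\]
Then $Q_\omega(f_j)\to\infty$ by \eqref{eq:tail}, and Lemma~\ref{lem:bubble} gives the rational curve.
\end{proof}

\begin{remark}\label{rem:zero}
The theorem also holds for $c=0$. Indeed $W\le4\pi Q_\omega$, so if $Q_\sigma$ is unbounded above, the hypothesis holds for every $\delta'\in(0,\delta)$ with $c=(\delta-\delta')/(4\pi)$. The proof then yields discs with $W\le2\pi(n+1)/\delta'+o(1)$ and $Q_\omega\to\infty$. Lemma~\ref{lem:bubble} applies to a diagonal sequence as $\delta'\to\delta$.
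\end{remark}

\section{The Miyaoka--Mori theorem for compact K\"ahler pairs}\label{sec:pairs}

This section follows \cite[Sections~7 and~8]{LSWZ} and plays no part in the proof of Theorem~\ref{thm:main}. We use the disc envelope theorem: for a smooth closed real $(1,1)$-form $\rho$ on $X$, the function $y\mapsto\inf_{\mathcal A(X,y)}Q_\rho$ is $\rho$-plurisubharmonic unless it is $-\infty$ everywhere (Magn\'usson \cite[Theorem~1.1]{Mag12}; see also \cite[Theorem~1.2]{LSWZ}).

\begin{corollary}\label{cor:polar}
Let $t>0$, and suppose that no closed positive current in $c_1(K_X)+t[\omega]$ has a local potential which is finite at $x$. Then $x$ lies on a rational curve $R$ with $[\omega]\cdot R\le(n+1)/t$.
\end{corollary}

\begin{proof}
Take $\delta=2\pi t$. Then $-\sigma$ represents $2\pi(c_1(K_X)+t[\omega])$, so the envelope of $Q_{-\sigma}$ is $-\infty$ at $x$. Now apply Remark~\ref{rem:zero}.
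\end{proof}

If $K_X$ is not pseudoeffective, this applies at every point for small $t$, and gives Ou's theorem \cite{Ou} that $X$ is covered by rational curves.

\begin{proof}[Proof of Corollary~\ref{cor:MM}]
Fix $x\in Y$ and a K\"ahler class $\omega_0$ on $Z$. Choose a resolution $\pi:X\to Z$ which is an isomorphism over $Z_{\rm reg}$ and carries a K\"ahler class $\kappa=\pi^*\omega_0-[F]$, with $F$ an exceptional $\mathbb R$-divisor. For $\varepsilon>0$ the class $\kappa_\varepsilon:=\pi^*\alpha+\varepsilon\kappa$ is K\"ahler. Put $l_\varepsilon:=L_Y(\alpha+\varepsilon\omega_0)$ and let $t>0$ satisfy $tl_\varepsilon<k$. Then $\eta:=K_Z+B+t(\alpha+\varepsilon\omega_0)$ has $L_Y(\eta)<0$.

Let $y\in Y\setminus(Z_{\rm sing}\cup\Supp B)$, and let $\widetilde B$ be the strict transform of $B$. The classes $K_X+t\kappa_\varepsilon+\widetilde B$ and $\pi^*\eta$ differ by an exceptional divisor. So a closed positive current in $K_X+t\kappa_\varepsilon$ with potential finite at $\pi^{-1}(y)$ would give an $\eta$-plurisubharmonic function on $Z_{\rm reg}$ which is finite at $y$. This function would extend to the normal space $Z$ by \cite{GR56}, and its pull-back to a resolution of $Y$ would force $L_Y(\eta)\ge0$. Hence Corollary~\ref{cor:polar} provides a rational curve through $\pi^{-1}(y)$ of $\kappa_\varepsilon$-degree at most $(n+1)/t$. It is not contracted by $\pi$.

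Let $y\to x$ and $1/t\downarrow l_\varepsilon/k$. By Gromov compactness for spheres \cite[Theorem~5.3.1]{MS}, a subsequence of these curves converges to a connected union of rational curves of total $\kappa_\varepsilon$-degree at most $(n+1)l_\varepsilon/k$. Its image in $Z$ contains $x$. The image is not a point, because a Stein neighborhood of $x$ contains no compact curve. So some component $C_\varepsilon$ maps onto a rational curve through $x$, and
\[
 \pi^*\alpha\cdot C_\varepsilon+\varepsilon\,\kappa\cdot C_\varepsilon
 \le\frac{n+1}k\bigl(L_Y(\alpha)+\varepsilon L_Y(\omega_0)\bigr).
\]
Suppose that $\pi^*\alpha\cdot C_\varepsilon>(n+1)L_Y(\alpha)/k$ for every $\varepsilon$. Then $\kappa\cdot C_\varepsilon$ is bounded, so the $C_\varepsilon$ lie in finitely many homology classes. Letting $\varepsilon\to0$ within one class contradicts the displayed inequality. Thus, for some $\varepsilon$, the curve $R=\pi(C_\varepsilon)$ satisfies $\alpha\cdot R\le\pi^*\alpha\cdot C_\varepsilon\le(n+1)L_Y(\alpha)/k$.
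\end{proof}

\end{document}
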